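\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Line charges and closed geodesics of prescribed index on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Closed geodesics, Morse index, K3 surfaces, Ricci-flat K\"ahler metrics}

\begin{document}

\begin{abstract}
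Foscolo's Ricci-flat K3 surfaces collapse along circles of size $\epsilon$. Oliveira found a fixed number of closed geodesics of index one and two in their collapsing region, under a genericity assumption. We prove that, for every $\nu\ge2$ and with no such assumption, this region contains at least $c\,\epsilon^{-3}$ closed geodesics of index exactly $\nu$. Under a mild condition on the data it also contains at least $cL^4/\epsilon$ closed geodesics of index one and length at most $L$, for all large $L$ up to $c\,\epsilon^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Every metric on the K3 manifold has infinitely many closed geodesics \cite{GM,VS}. The proof uses the homology of the loop space in high degrees, and it does not say how many geodesics have a given index. For Ricci-flat metrics the low indices are of particular interest. Gao and Douglas \cite{GD} conjectured on physical grounds that the number of locally minimizing closed geodesics of length at most $L$ grows like $L^4$. However, Bourguignon and Yau \cite{BY} proved that the curvature vanishes along a closed geodesic of index zero. As Lye \cite{Lye} recalls, Bourguignon \cite{Bou} went on to exclude local minima of the length altogether. It is therefore natural to count closed geodesics of index $1,2,\dots$ instead.

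The metrics are not explicit, so such questions have been studied near degenerations. Lye \cite{Lye} treated Kummer surfaces. The work closest to ours is that of Oliveira \cite{Oli} on the collapsing metrics of Foscolo \cite{Fos}, which builds on \cite{LO}. His geodesics in the collapsing region follow the circles over the equilibria of an electrostatic potential. Their number does not grow during the collapse, and estimating it is a version of Maxwell's problem (see \cite{EFO,ABK} for recent progress). In the same geometry, Picard and Trinca \cite{PT} lift straight lines of the base to special Lagrangian spheres and tori.

\subsection{Summary}

We construct closed geodesics which wind many times around the collapsing circle while following a long closed line of the base. Seen along this line, the point charges become parallel line charges. An equilibrium of the line charges gives geodesics of index one. If the curve is instead deflected by $\nu$ of the point charges, it has index $\nu$. There are about $\epsilon^{-3/2}$ admissible directions for the line, and about $\epsilon^{-3/2}$ admissible winding numbers for each.

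\subsection{Main result}

Let $\T=\R^3/\Lambda$ be a flat torus and let $q_1,\dots,q_8$ be the fixed points of $x\mapsto-x$. Choose $2n$ further distinct points $\pm p_1,\dots,\pm p_n$, and integers $k_i\ge1$, $m_j\ge0$ with
\begin{equation}\label{eq:balance}
\sum_{i=1}^n k_i+\sum_{j=1}^8m_j=16 .
\end{equation}
Choose also ALF spaces $N^i$ of type $A_{k_i-1}$ and $M^j$ of type $D_{m_j}$. From these data Foscolo constructs hyperk\"ahler K3 surfaces
\[
X_\epsilon=K_\epsilon\cup\bigcup_jM^j_\epsilon\cup\bigcup_iN^i_\epsilon ,
\]
of volume comparable to $\epsilon$. The region $K_\epsilon$ is fibered over most of $\T/\Z_2$ by circles of length about $2\pi\epsilon$. The other pieces converge after rescaling to the ALF spaces. We assume $n\ge1$ throughout.

For generic $p_1$, Theorem 1 of \cite{Oli} gives $n+1$ closed geodesics of index one and $5$ of index two in $K_\epsilon$. Here $n\le16$. The Morse count in its proof treats each $q_j$ as a negative charge, which means $m_j\le1$. We prove the following. We count only prime closed geodesics, with pairwise different images.

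\begin{theorem}\label{thm:main}
Fix data as above.
\begin{enumerate}
\item[(a)] For every $\nu\ge2$ there is $c>0$ such that, for all small $\epsilon$, the region $K_\epsilon$ contains at least $c\,\epsilon^{-3}$ closed geodesics of index exactly $\nu$.
\item[(b)] Assume one of the following conditions.
\begin{enumerate}
\item[(i)] $m_j\le1$ for all $j$.
\item[(ii)] Either $n\ge2$ or at least two of the $m_j$ differ from $2$, and $p_1$ lies outside a finite union of closed lines determined by the other data.
\end{enumerate}
Then there is $c>0$ such that, for all small $\epsilon$ and all $L$ with $c^{-1}\le L\le c\,\epsilon^{-1/2}$, the region $K_\epsilon$ contains at least $cL^4/\epsilon$ closed geodesics of index exactly one and length at most $L$. In particular it contains at least $c^5\epsilon^{-3}$ closed geodesics of index one.
\end{enumerate}
\end{theorem}

Neither (a) nor (b)(i) involves any genericity. Part (b) says that, in a window of lengths, index one geodesics are at least as numerous as $L^4/\operatorname{Vol}(X_\epsilon)$. This is the growth in $L$ which Gao and Douglas predicted for local minima.

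The theorem has two limitations. We prove no upper bounds, and we do not know whether the exponent $3$ is optimal. Also, when $n=1$ and seven of the $m_j$ equal $2$, we prove nothing about index one; Example \ref{ex:excluded} shows why the method fails there.

Several ideas in the proof come from other subjects. Our rescaling is the one used for the periodic Lorentz gas \cite{MS}. Concentrating the effect of a charge at a single instant is the thin lens approximation of gravitational optics \cite{SEF}. The deflected curves are analogues of Poincar\'e's orbits of the second species, for which see \cite{BM,Kna}.

\subsection{Other results}

We also sharpen Oliveira's count of the short geodesics, which lie near circle fibers. Let $h$ and $\phi_i$ be the potentials of $K_\epsilon$ and $N^i$, recalled in Section \ref{sec:foscolo}. Each is a Morse function when one of its charges is placed generically \cite{Oli}.

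\begin{theorem}\label{thm:short}
The following hold for all small $\epsilon$.
\begin{enumerate}
\item[(a)] If all $m_j\le1$ and $h$ is Morse, then $K_\epsilon$ contains at least $n+3$ closed geodesics of index one and $7$ of index two, each within $o(\epsilon)$ of the fiber over a critical point of $h$.
\item[(b)] If $\phi_i$ is Morse, then $N^i_\epsilon$ contains at least $k_i-1$ closed geodesics of index one, each within $o(\epsilon)$ of the fiber over a critical point of $\phi_i$.
\end{enumerate}
\end{theorem}

In \cite{Oli}, the index in (b) is obtained only when the charges of $\phi_i$ are far apart.

\subsection{Organization}

Sections \ref{sec:prelim} and \ref{sec:foscolo} collect background. Section \ref{sec:lines} studies the line charges and selects the directions. Section \ref{sec:energy} expands the energy of long loops, and Section \ref{sec:geodesics} proves Theorem \ref{thm:main}. Section \ref{sec:short} proves Theorem \ref{thm:short} and gives examples.

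\section{Preliminaries}\label{sec:prelim}

\subsection{Energy and index}

Closed geodesics are the critical points of $\cE(\gamma)=\int|\gamma'|^2$ on loops of class $H^1$, and their index is the Morse index of $\cE$. We use the theorem of Bourguignon and Yau \cite{BY} in this form: \emph{in a hyperk\"ahler four-manifold, the curvature tensor vanishes along every closed geodesic of index zero.}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$. The constant $C$ may depend on the data and on parameters already fixed, but never on $\epsilon$ or on the varying direction and winding number.

\subsection{Critical points}

We use the standard Lyapunov--Schmidt reduction. Let $F(x,y)$ be smooth, with $x$ in a manifold and $y$ in a Hilbert space. Suppose $\partial_yF=0$ along the graph of a smooth map $y(x)$, and that $\partial_y^2F$ is invertible there, of finite index. Then the critical points of $\Phi(x)=F(x,y(x))$ give critical points of $F$. Since $\Hess\Phi$ is a Schur complement,
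\begin{equation}\label{eq:schur}
\ind F=\ind\partial_y^2F+\ind\Phi .
\end{equation}
The next lemma replaces a nondegeneracy assumption.

\begin{lemma}\label{lem:saddle}
Let $\varphi$ be a nonconstant harmonic function on a disc $D$, with a critical point at the center. Let $\Phi$ be a smooth function on the product of $D$ with a circle. If $\|\Phi-\varphi\|_{C^1}$ is smaller than a constant depending only on $\varphi$ and $D$, then $\Phi$ has a critical point of index at most one.
\end{lemma}

\begin{proof}
After subtracting a constant, $\varphi=\operatorname{Re}\zeta^d$ with $d\ge2$ in a holomorphic coordinate $|\zeta|\le2\rho$. Using a cutoff in $\zeta$, construct $\tilde\Phi$ on $\mathbb C\times S^1$ which equals $\Phi$ for $|\zeta|\le\rho$ and $\operatorname{Re}\zeta^d$ for $|\zeta|\ge2\rho$. By $C^1$-closeness its gradient is bounded away from zero for $|\zeta|\ge\rho$. For large $t$, the set $\{\tilde\Phi\le-t\}$ has $d$ components, while $\{\tilde\Phi\le t\}$ is connected.

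If all critical points had index at least two, the same would hold for a small compactly supported Morse perturbation. The second set would then arise from the first by attaching cells of dimension at least two, which cannot join components.
\end{proof}

\section{Foscolo's $K3$ surfaces}\label{sec:foscolo}

We call $\pm p_i$ and $q_j$, and their lifts to $\R^3$, the \emph{punctures}. A puncture $a$ has charge $c_a=k_i$ or $c_a=2m_j-4$ respectively, and $r(x)$ denotes the distance from $x$ to the punctures. By \eqref{eq:balance} the total charge is zero. So there is an even function $h$ on $\T$ with $\Delta h=-2\pi\sum_ac_a\delta_a$, where $\Delta=\sum\partial_i^2$. Near $a$ it equals $c_a/(2|x-a|)$ plus a smooth function, and $|\nabla^jh|\lesssim r^{-1-j}$.

Over the punctured torus there is a circle bundle $P$ with a connection $\theta$ such that $d\theta=*dh$. The map $x\mapsto-x$ lifts to an involution $\tau$ with $\tau^*\theta=-\theta$. The region $K_\epsilon$ is the part of $P/\tau$ where $r$ exceeds a constant multiple of $\epsilon^{2/5}$. It carries the Gibbons--Hawking metric
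\[
g^{gh}_\epsilon=(1+\epsilon h)|dx|^2+\epsilon^2(1+\epsilon h)^{-1}\theta^2 .
\]
We take two facts about the hyperk\"ahler metric $g_\epsilon$ from \cite[Theorem 6.15 and its proof]{Fos}; see also \cite[Section 3]{Oli}. The first is that, for each $j\ge0$,
\begin{equation}\label{eq:foscolo}
|\nabla^j(g_\epsilon-g^{gh}_\epsilon)|\lesssim\epsilon^{8/5}r^{-2-j}\qquad\text{where } r\ge\epsilon^{1/3}.
\end{equation}
This is a weakened form of Foscolo's estimate. His correction to the approximate solution is $O(\epsilon^{(11-2\beta)/5})$ in a H\"older norm with weight $r^{\beta-1}$, where $\beta\in(-\frac12,0)$. It solves an elliptic system, so interior estimates on balls of radius comparable to $r$, with the fibers unwrapped, bound its derivatives.

The second fact is that $(N^i_\epsilon,\epsilon^{-2}g_\epsilon)$ converges smoothly on compact sets to $N^i$. This is the Gibbons--Hawking space of a potential
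\[
\phi_i(x)=1+\sum_{l=1}^{k_i}\frac1{2|x-x_l^i|}.
\]

\section{Electrostatics along closed lines}\label{sec:lines}

\subsection{The averaged potential}

For a primitive vector $\lambda\in\Lambda$ put
\[
\ell=|\lambda|,\qquad e=\lambda/\ell,\qquad b=\ell^{-1/2}.
\]
Write points of $\R^3$ as $\sigma\lambda+bz$ with $z\perp\lambda$. We call $\sigma$ the \emph{level} and $z$ the \emph{projection}, and write $\sigma_a,z_a$ for those of a puncture $a$. The quotient of the $z$-plane by the projection of $\Lambda$ is a flat torus $\Sigma_\lambda$ of area $\operatorname{Vol}(\T)$. On it, the averaged potential
\[
H_\lambda(z)=b^{-2}\int_0^1h(\sigma\lambda+bz)\,d\sigma
\]
satisfies $\Delta H_\lambda=-2\pi\sum_ac_a\delta_{z_a}$.

The \emph{charge} of a point of $\Sigma_\lambda$ is the total charge of the punctures of $\T$ over it. The $q_j$ project in pairs to the four fixed points of $z\mapsto-z$. Every other projected puncture has positive charge.

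Two points of $\T$ have the same projection exactly when their difference lies in the circle $C_\lambda=\R\lambda/\Z\lambda\subset\T$. If $\lambda,\lambda'$ are not parallel then $C_\lambda\cap C_{\lambda'}$ is finite. If they extend to a basis of $\Lambda$, it is trivial.

\subsection{Equilibria}

We call $\lambda$ an \emph{equilibrium direction} if $H_\lambda$ is nonconstant and has a critical point which is not a projected puncture.

\begin{proposition}\label{prop:equilibrium}
Under either hypothesis of Theorem \ref{thm:main}(b), there is an equilibrium direction.
\end{proposition}

\begin{proof}
The form $\partial H_\lambda$ is meromorphic, with simple poles exactly at the points of nonzero charge. Fix a basis of $\Lambda$ and consider the seven nonzero vectors with coordinates in $\{0,1\}$. Any two of them extend to a basis. Hence each $2p_i$ lies on at most one of the seven circles, and each pair $q_j,q_{j'}$ has a common projection for exactly one of the seven directions.

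(i) A fixed point of $\Sigma_\lambda$ lying under $q_j,q_{j'}$ has charge $2(m_j+m_{j'}+\kappa-4)$, where $\kappa$ is the sum of the $k_i$ with $p_i$ over that point. These $p_i$ satisfy $2p_i\in C_\lambda$. Suppose each of the seven directions has a fixed point of charge zero. Then $\kappa\ge2$ each time, so $\sum k_i\ge14$ and $\sum m_j\le2$. At most one pair then has $m_j+m_{j'}=2$, so $\kappa\ge3$ for six of the directions. This gives $\sum k_i\ge20$, contradicting \eqref{eq:balance}.

So for some $\lambda$ every projected puncture is a pole of $\partial H_\lambda$. This form has as many zeros as poles, and any zero will do.

(ii) We first choose $\lambda$ so that the punctures other than $\pm p_1$ give nonzero charge to at least two points of the sphere $\Sigma_\lambda/\pm$. Their total charge is $-2k_1<0$. If $n\ge2$, it therefore suffices to take $\lambda$ with $2p_2\notin C_\lambda$.

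If $n=1$, regard $f(q_j)=2m_j-4$ as a function on the group $\frac12\Lambda/\Lambda$. Suppose that each of the seven directions charges only one fixed point. Then the Fourier transform of $f$, divided by $-2k_1$, is multiplicative on every subgroup of order four of the dual group. So it is a character, and $f$ is supported at one point. This is excluded by hypothesis.

Now $\partial H_\lambda$ descends to the sphere. Take a coordinate $u$ with one of the two charged points at infinity. Then
\[
\partial H_\lambda=\Big(-\frac{k_1}{2(u-u_1)}+R(u)\Big)du,
\]
where $u_1$ is the image of $p_1$ and the rational function $R$ does not depend on $p_1$. For all but finitely many $u_1$, this form has at least three simple poles, hence a zero. It vanishes at a given branch point for at most one value of $u_1$. So, outside finitely many $u_1$, it has a zero which is neither a pole nor a branch point.
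\end{proof}

\subsection{Many directions with nearly the same potential}

Fix a primitive $\lambda_0$ and a basis $\xi^0_1,\xi^0_2$ of $\Lambda^*\cap\lambda_0^\perp$, where $\Lambda^*$ is the dual lattice. Let $\eta>0$ be small. We say that a primitive $\lambda$ is \emph{$\eta$-close} to $\lambda_0$ if $\Lambda^*\cap\lambda^\perp$ has a basis $\xi_1,\xi_2$ such that, for some $K>0$,
\begin{equation}\label{eq:close}
|\xi_i-K\xi^0_i|\le\eta K,\qquad \operatorname{dist}\big((\xi_i-\xi_i^0)\cdot a,\Z\big)<\eta
\end{equation}
for $i=1,2$ and all punctures $a$. Then $\ell=K^2|\lambda_0|(1+O(\eta))$.

The two bases identify both $\Sigma_\lambda$ and $\Sigma_{\lambda_0}$ with $\R^2/\Z^2$. Under this identification the two metrics, and the two projections of each puncture, differ by $O(\eta)$. In particular $\Sigma_\lambda$ has bounded diameter and systole bounded below, and the nonzero vectors of $\Lambda^*\cap\lambda^\perp$ have length $\gtrsim1/b$. Moreover, as $\eta\to0$, the function $H_\lambda$ tends to $H_{\lambda_0}$ up to a constant, smoothly away from the projected punctures.

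\begin{proposition}\label{prop:many}
For each small $\eta$ there is a set $\cG$ of primitive vectors, all $\eta$-close to $\lambda_0$, with two properties. For all large $R$ it has $\gtrsim R^3$ elements with $R/4\le\ell\le R$. Every $\lambda\in\cG$ satisfies
\begin{equation}\label{eq:dioph}
\sum_{\substack{\xi\in\Lambda^*,\ |\xi|\le1/b\\ \xi\cdot\lambda\ne0}}|\xi|^{-3/2}\,|\xi\cdot\lambda|^{-3/2}\lesssim b^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
We use a sieve of the kind in \cite{Eke}. Define $K$ by $K^2|\lambda_0|=R/2$. Let $Q<D$ be integers to be chosen, and put $M=Q!$. Consider the pairs $(\xi_1,\xi_2)$ which satisfy the first inequality of \eqref{eq:close} and $\xi_i\equiv\xi_i^0 \pmod{M\Lambda^*}$. There are $\asymp K^6/M^6$ of them when $K$ is large.

As $\xi$ ranges over the points of $M\Lambda^*$ in a large ball, the vector $(\xi\cdot a)_a$ equidistributes in a closed subgroup of $(\R/\Z)^{2n+8}$, by Weyl's theorem. In any such subgroup, the $\eta$-neighborhood of zero has Haar measure bounded below in terms of $\eta$ and $n$ alone, by the pigeonhole principle. So a proportion at least $c(\eta)>0$ of our pairs satisfy all of \eqref{eq:close}, with $c(\eta)$ independent of $Q$.

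A pair spans a sublattice of some index $d$ in some $\Lambda^*\cap\lambda^\perp$, where $|\lambda|\lesssim K^2/d$. We need $d=1$. A prime $p$ divides $d$ exactly when the pair is linearly dependent modulo $p$. This never happens for $p\le Q$. It happens for some $p\in(Q,D]$ in a proportion at most $\sum_{p>Q}2p^{-2}+o(1)\le2/Q+o(1)$ of the cases.

It remains to bound the pairs with $d>D$. A lattice of rank two has $\sigma_1(d)=\sum_{t\mid d}t$ sublattices of index $d$. A given lattice is spanned by boundedly many of our pairs, because its systole is then $\gtrsim K$. So the number of pairs with $d>D$ is
\[
\lesssim\sum_{d>D}\sigma_1(d)(K^2/d)^3\lesssim K^6/D .
\]
Choosing first $Q$ and then $D$ large leaves $\gtrsim K^6$ pairs with $d=1$. They give $\gtrsim R^3$ vectors which are $\eta$-close to $\lambda_0$ and have $R/4\le\ell\le R$.

Finally, let $\xi'\in\Lambda^*$ be primitive with $|\xi'|\le R^{1/2}$. Each value of $\xi'\cdot\lambda$ is taken by $\lesssim R^2/|\xi'|$ vectors $\lambda\in\Lambda$ with $|\lambda|\le R$. Write $\xi=t\xi'$ in \eqref{eq:dioph} and sum the left side over these $\lambda$. The result is
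\[
\lesssim R^2\sum_{t\ge1}t^{-3}\sum_{|\xi'|\le R^{1/2}}|\xi'|^{-5/2}\lesssim R^3\cdot R^{-3/4}.
\]
By Markov's inequality, \eqref{eq:dioph} with a large enough constant holds for at least half of the vectors found above.
\end{proof}

\section{The energy of long loops}\label{sec:energy}

Fix a set $\cG$ as in Proposition \ref{prop:many} and an integer $T\ge1$. For $\lambda\in\cG$, let $\cH$ be the space of maps $W\in H^1(\R/T\Z,\R^3)$ with $\int W\cdot e=0$. We use the norm $\|W\|=\sup|W|+\|W'\|_{L^2}$, and write $W^\perp$ for the component orthogonal to $e$. Each $W$ defines a loop in $\T$ and a number:
\[
y_W(\sigma)=\sigma\lambda+bW(\sigma),\qquad \cP(W)=b^{-2}\int_0^Th(y_W)\,d\sigma .
\]
We say that $W$ has \emph{clearance} $\rho\in(0,1]$ if $|W^\perp(\sigma_a)-z_a|\ge\rho$ for all punctures $a\in\R^3$. We write $F=O_j(t)$ if, after subtracting a constant, $F$ and its derivatives up to order $j$ are $\lesssim t$.

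\subsection{The potential term}

For $t\ge b$, the set of $\sigma\in[0,1]$ with $r(\sigma\lambda)\le t$ has measure $\lesssim t^3$. Indeed, modulo $\lambda$ there are $\lesssim(t/b)^2$ punctures within distance $t$ of the axis $\R\lambda$, and each contributes at most $2t/\ell=2tb^2$. Summing over dyadic $t$ gives
\begin{equation}\label{eq:integrals}
\int_0^1\big(r(\sigma\lambda)+b\big)^{-2}d\sigma\lesssim1,\qquad
\int_0^1\big(r(\sigma\lambda)+b\big)^{-4}d\sigma\lesssim b^{-1}.
\end{equation}

\begin{lemma}\label{lem:lens}
Fix $B$ and let $\ell$ be large. On $\{\|W\|\le B\}$ we have
\[
\cP=\cP_0+\sum_ac_a\cK_a,\qquad \cP_0=O_3(1),
\]
where the sum is over boundedly many punctures modulo $T\lambda$. Where $|W^\perp(\sigma_a)-z_a|\ge\rho$, and for $\ell$ large in terms of $\rho$,
\[
\cK_a(W)=\bar\kappa\big(W^\perp(\sigma_a)-z_a\big)+O_3(b^{3/2}),
\]
with a constant depending on $\rho$. Here $\bar\kappa$ is a fixed radial function such that $\bar\kappa(z)+\log|z|$ is smooth on the plane. In particular $\cP=O_3(1)$ on balls of loops with a fixed clearance.
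\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial function of integral one, supported in the unit ball of $\R^3$. By Newton's theorem, $\kappa=\frac1{2|x|}-\chi*\frac1{2|x|}$ vanishes outside that ball. Put $h_b=h*(b^{-3}\chi(\cdot/b))$. Then
\[
h(x)=h_b(x)+\sum_ac_a\,b^{-1}\kappa\big((x-a)/b\big),\qquad|\nabla^jh_b|\lesssim(r+b)^{-1-j}.
\]
Let $\cP_0$ and $c_a\cK_a$ be the corresponding parts of $\cP$. Only punctures with $|z_a|\le B+1$ contribute. The substitution $\sigma=\sigma_a+b^3t$ gives
\[
\cK_a(W)=\int_\R\kappa\big(te+W(\sigma_a+b^3t)-z_a\big)\,dt ,
\]
and only $|t|\le B+1$ matters. For these $t$ and any $V\in\cH$ we have $|V(\sigma_a+b^3t)-V(\sigma_a)|\lesssim b^{3/2}\|V\|$. This proves the formula for $\cK_a$, with $\bar\kappa(z)=\int\kappa(z+te)\,dt$.

By \eqref{eq:integrals}, the third derivative of $\cP_0$ is $\lesssim b\int(r+b)^{-4}\lesssim1$. It remains to bound the first two derivatives at $W=0$. Since $H^1$ is an algebra, it suffices to show that
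\[
\|\nabla^jh_b(\sigma\lambda)\|_{H^{-1}}\lesssim b^{2-j},\qquad j=1,2 .
\]
As $|\hat h(\xi)|\lesssim|\xi|^{-2}$, the coefficient of $\exp(2\pi i\mu\sigma)$ in $\nabla^jh_b(\sigma\lambda)$ is
\[
\lesssim\sum_{\xi\ne0,\ \xi\cdot\lambda=\mu}|\xi|^{j-2}(1+b|\xi|)^{-3}.
\]
The vectors in this sum lie in a plane, at mutual distances $\gtrsim1/b$. For $j=2$ the sum is therefore bounded, which is enough.

For $j=1$, the terms with $|\xi|>1/b$ contribute $\lesssim b$, and so does the whole sum when $\mu=0$. For each $\mu\ne0$ boundedly many terms remain. Their contribution to the $H^{-1}$ norm is
\[
\lesssim\Big(\sum|\xi|^{-2}|\xi\cdot\lambda|^{-2}\Big)^{1/2}
\le\Big(\sum|\xi|^{-3/2}|\xi\cdot\lambda|^{-3/2}\Big)^{2/3}\lesssim b,
\]
where both sums have the range of \eqref{eq:dioph}.
\end{proof}

\subsection{Comparison with the energy}

\begin{proposition}\label{prop:energy}
Fix $B$ and $\rho$. Let $\ell$ be large, and let $W_*\in\cH$ have norm at most $B$ and clearance $\rho$. For each $\epsilon$ there is $s_0\in\R$ with the following property. Suppose that
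\begin{equation}\label{eq:omega}
T\omega\in s_0+2\pi\epsilon\Z,\qquad\omega\ge\ell,\qquad\delta:=\epsilon\omega^2\le1 .
\end{equation}
Then there are loops $\gamma_{W,u}$ in $K_\epsilon$, of length $\lesssim\omega$, which lift to loops in $P$ over $y_W$. They are defined for $\|W-W_*\|<\rho/4$ and $u\in H^1(\R/T\Z,\R)$ with $\|u'\|_{L^2}<1$, and they are unchanged by adding $2\pi\epsilon/b$ to $u$. Their energy satisfies
\begin{equation}\label{eq:energy}
b^{-2}\cE(\gamma_{W,u})=\int_0^T\big(|W'|^2+|u'|^2\big)-\delta\,\cP(W)+\delta\,O_2\big(\ell/\omega+\epsilon^{1/10}\big).
\end{equation}
Every critical point of this function is a closed geodesic of the same index. Finally, the integral of $\theta$ over the lift is $T\omega/\epsilon+\cM(W)$, where $\cM=O_2(1)$ does not depend on $\omega$.
\end{proposition}

\begin{proof}
\emph{Coordinates.} Mollify $W_*^\perp$ to a map $w$ with $|w-W_*^\perp|\le\rho/8$, whose derivatives are bounded in terms of $B$ and $\rho$. Let
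\[
\Omega=\{\sigma\lambda+bz:\ |z-w(\sigma)|<\rho/2\}\subset\R^3 .
\]
A displacement of size $O(b)$ changes the level by $O(b^3)$. So for large $\ell$ the tube $\Omega$ contains all the curves $y_W$, and $r\ge\rho b/4$ on it. It follows that $r(\sigma\lambda+bz)\asymp r(\sigma\lambda)+b$ on $\Omega$. By \eqref{eq:omega} we have $b\ge\epsilon^{1/4}$, and $\epsilon$ is small. Hence $\Omega$ lies under $K_\epsilon$ and \eqref{eq:foscolo} applies.

Trivialize the pullback of $P$ to $\Omega$ by parallel transport, first along the core $z=w(\sigma)$ and then along the radii of the cross-sections. This gives a coordinate $s\in\R/2\pi\epsilon\Z$ with $\epsilon\theta=ds+\epsilon A$. Translation by $T\lambda$ lifts to $(x,s)\mapsto(x+T\lambda,s+s_0)$ for a constant $s_0$.

The form $A$ is obtained by integrating $*dh$ along the radii, which have length at most $b\lesssim r$. Hence $|\partial^jA|\lesssim r^{-1-j}$. With \eqref{eq:foscolo} this gives
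\begin{equation}\label{eq:metric}
g_\epsilon=|dx|^2+ds^2+\epsilon h\,(|dx|^2-ds^2)+2\epsilon A\,ds+\Upsilon,\qquad
|\partial^j\Upsilon|\lesssim\epsilon^{8/5}r^{-2-j}.
\end{equation}
Define $\gamma_{W,u}(\sigma)=(y_W(\sigma),\,\omega\sigma+bu(\sigma))$. This curve closes up by \eqref{eq:omega}, and its length is $\lesssim\omega$. The integral of $\theta$ has the stated form, with $\cM(W)=\int_{y_W}A$. Since $dA=*dh$,
\[
d\cM_W(V)=d\cP_W(V\times e)+b^2\int\nabla h(y_W)\cdot(V\times W') .
\]
Lemma \ref{lem:lens} and the bound $|\nabla^jh|\lesssim b^{-1-j}$ now give $\cM=O_2(1)$.

\emph{The expansion.} Insert $\gamma_{W,u}$ into \eqref{eq:metric}. Differentiating a coefficient with respect to $(W,u)$ costs a factor $b/r\lesssim1$. The flat part of the metric contributes a constant plus $b^2\int(|W'|^2+|u'|^2)$. Using $|h|+|A|\lesssim1/b$ and the first bound in \eqref{eq:integrals}, the other three terms contribute respectively
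\[
-\epsilon(\omega^2-\ell^2)b^2\cP+O_2(\epsilon\omega),\qquad
2\epsilon\omega\cM+O_2(\epsilon\ell),\qquad
O_2(\epsilon^{8/5}\omega^2).
\]
Divide these by $\delta b^2=\epsilon\omega^2/\ell$. Their sum becomes $-\cP+O_2(\ell/\omega+\epsilon^{3/5}\ell)$. Since $\ell\le\epsilon^{-1/2}$, this proves \eqref{eq:energy}.

\emph{Critical points.} The loops $\gamma_{W,u}$ are all the nearby loops, subject to the single constraint $\int W\cdot e=0$. So a critical point satisfies $\nabla_{\gamma'}\gamma'=\mu\operatorname{grad}(x\cdot e)$ for a Lagrange multiplier $\mu$, and is smooth. Pairing with $\gamma'$ and integrating gives $\mu T\ell=0$. Thus $\gamma$ is a geodesic. The field $\gamma'$ lies in the kernel of $\Hess\cE$ and is transverse to the constraint, so the constraint does not change the index.
\end{proof}

\begin{lemma}\label{lem:distinct}
Suppose that for each $\lambda$ we fix one $W_*$, and that for each pair $(\lambda,\omega)$ in some collection we have a closed geodesic $\gamma_{W,u}$. Assume that $T=1$, or that none of the maps $W$ has a period $T/d$ with $d\ge2$ an integer. Then these geodesics are prime, and each image arises from boundedly many pairs.
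\end{lemma}

\begin{proof}
Suppose $\gamma$ has period $T/d$. Then its lift to $P$ is either preserved by the shift $\sigma\mapsto\sigma+T/d$, or carried to its image under $\tau$. The second case would give $T\lambda=-T\lambda$ in $H_1(\T)$. In the first case $T\lambda/d\in\Lambda$ and $W$ has period $T/d$. Either assumption forces $d=1$.

The image of a prime geodesic determines, up to sign, both the class $T\lambda$ and the integral $T\omega/\epsilon+\cM(W)$. Consecutive values of $T\omega/\epsilon$ differ by $2\pi$, and $\cM$ has bounded oscillation.
\end{proof}

\section{Geodesics on $K_\epsilon$}\label{sec:geodesics}

\subsection{Index one}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\lambda_0$ be an equilibrium direction, given by Proposition \ref{prop:equilibrium}. Let $z_0$ be a critical point of $H_{\lambda_0}$, at distance at least $2\rho$ from the projected punctures. Let $D$ be the disc of radius $\rho/16$ about $z_0$.

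Choose $\eta$ so small that, for all $\lambda$ which are $\eta$-close to $\lambda_0$, the constant loop $W_*=z_0$ has clearance $\rho$. Require also that, up to a constant, $\|H_\lambda-H_{\lambda_0}\|_{C^1(D)}$ is less than half the threshold of Lemma \ref{lem:saddle} for $\varphi=-H_{\lambda_0}$. Take $\cG$ from Proposition \ref{prop:many}, and $T=1$.

Let $\vartheta>0$ be small. Consider $\lambda\in\cG$ with $\ell$ large, and $\omega$ satisfying \eqref{eq:omega} with
\begin{equation}\label{eq:regime}
\ell/\omega\le\vartheta,\qquad\delta\le\vartheta .
\end{equation}
Write $(W,u)=(z,u_0)+Z$, where $z\in D$ and $u_0$ are constants and $Z$ has mean zero. By \eqref{eq:energy} and Lemma \ref{lem:lens}, $b^{-2}\cE=\int|Z'|^2+\delta\,O_2(1)$. So, for small $\vartheta$, there is a unique small solution $Z(z,u_0)$ of $\partial_Z\cE=0$. It has norm $O(\delta)$, and $\partial_Z^2\cE$ is positive definite there.

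The reduced function $\Phi$ is periodic in $u_0$. Since $\cP=H_\lambda$ on constant loops,
\[
\delta^{-1}b^{-2}\Phi(z,u_0)=-H_\lambda(z)+O_1(\vartheta+\epsilon^{1/10}).
\]
For small $\vartheta$ and $\epsilon$, Lemma \ref{lem:saddle} gives a critical point of $\Phi$ of index at most one. By \eqref{eq:schur} and Proposition \ref{prop:energy}, we obtain a closed geodesic $\gamma$ of index at most one.

To exclude index zero, fix a closed ball in $\T$ which avoids the punctures and on which $\Hess h\ne0$. Over this ball, \eqref{eq:foscolo} and the form of $g_\epsilon^{gh}$ show that the curvature operator $R(\cdot,\partial_s)\partial_s$ equals $\frac\epsilon2\Hess h+O(\epsilon^{8/5})$. So it is nonzero for small $\epsilon$. Since $\Sigma_\lambda$ has bounded diameter, the projection of $\gamma$ comes within $O(b)$ of every point of $\T$. For large $\ell$ it therefore meets the ball. By the theorem of Bourguignon and Yau, $\gamma$ has index exactly one.

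Now let $R$ be large, with $4\epsilon R^2\le\vartheta^3$. There are $\gtrsim R^3$ vectors $\lambda\in\cG$ with $R/4\le\ell\le R$. For each of them there are $\gtrsim R/\epsilon$ values $\omega\in[R/\vartheta,2R/\vartheta]$ satisfying \eqref{eq:omega}, and all these satisfy \eqref{eq:regime}. By Lemma \ref{lem:distinct} we obtain $\gtrsim R^4/\epsilon$ distinct prime geodesics of index one and length $\lesssim R$. Taking $R$ to be a small fixed multiple of $L$ finishes the proof.
\end{proof}

\subsection{Higher index}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\emph{Step 1: an empty triangle.} A point of infinite order in $\T$ lies on at most one circle $C_\lambda$. Also, infinitely many circles miss $2p_1$: in a basis of $\Lambda$, at least one of $(1,j,0)$ and $(1,j+1,0)$ gives such a circle, for every $j$. So we can choose $\lambda_0$ with $2p_1\notin C_{\lambda_0}$, and such that two punctures have the same projection only if their difference has finite order. Let $N$ be a common multiple of these orders.

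The projection of $p_1$ is not a fixed point, so it has positive charge. Hence some fixed point $A_1$ has negative charge. On the plane covering $\Sigma_{\lambda_0}$, take coordinates $(x_1,x_2)$ centered at $A_1$ in which the lattice is $\Z^2$. After exchanging them if necessary, $p_1$ has $x_2\notin\frac12\Z$.

By symmetry under $z\mapsto -z$, the least positive value of $x_2$ at a projected puncture is less than $\frac12$. All projected punctures with that value of $x_2$ have positive charge. Let $A_2,A_3$ be two consecutive ones. The closed triangle $A_1A_2A_3$ has charged vertices and contains no other projected puncture.

Take $\eta$ small and $\cG$ as in Proposition \ref{prop:many}. Suppose two punctures have the same projection for $\lambda_0$. Their difference pairs with $\xi_i$ to an element of $\frac1N\Z$ within $2\eta$ of an integer, so they have the same projection for every $\lambda\in\cG$. Their levels then differ by a multiple of $1/N$. Thus each $\lambda\in\cG$ has a corresponding triangle, again denoted $A_1A_2A_3$. It is uniformly nondegenerate, and uniformly far from all other projected punctures.

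\emph{Step 2: a polygon.} Put $T=2\nu$. Let $z_1,\dots,z_{\nu-1}$ alternate between $A_1$ and $A_2$, and let $z_\nu=A_3$. Over each $z_i$ choose a puncture $a_i$ with charge $c_i\ne0$ and level $\sigma_i\in[2i,2i+1)$. Let $W_0$ be the $T$-periodic piecewise linear map with corners $W_0(\sigma_i)=z_i$.

Consecutive edges never point in the same direction. So the jumps $J_i=W_0'(\sigma_i^+)-W_0'(\sigma_i^-)$ satisfy $|J_i|\asymp1$. For every puncture $a$ other than the $a_i$ modulo $T\lambda$, we have $|W_0(\sigma_a)-z_a|\gtrsim1$. This is clear if $z_a$ is not a vertex of the triangle. If it is a vertex, it holds because $\sigma_a$ differs by at least $1/N$ from each time at which $W_0$ visits that vertex.

\emph{Step 3: a critical point of the model.} Let $\mathcal A_\delta(W)=\int|W'|^2-\delta\cP(W)$. Let $\psi_i$ be the piecewise linear functions with $\psi_i(\sigma_j)=\delta_{ij}$. Every $W\in\cH$ can be written uniquely as
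\[
W=W_0+\delta\sum_i\zeta_i\psi_i+\sqrt\delta\,V,\qquad\zeta_i\perp e,\quad V\in\cH,\quad V^\perp(\sigma_i)=0 .
\]
We restrict to $\|V\|\le1$, and to $\zeta_i$ within $\frac12|\zeta_i^*|$ of $\zeta_i^*=c_iJ_i/(2|J_i|^2)$. Integration by parts gives
\[
\int|W'|^2=\int|W_0'|^2-2\delta\sum_iJ_i\cdot\zeta_i+\delta\int|V'|^2+O_2(\delta^2).
\]
Now apply Lemma \ref{lem:lens}. The terms $c_i\cK_{a_i}$ produce the logarithms $-c_i\log|\delta\zeta_i|$. Apart from errors $O_2(b^{3/2})$, whose constants depend on $\delta$, the rest of $\cP$ has bounded derivatives in $W$, uniformly for small $\delta$. It is therefore $O_2(\sqrt\delta)$ as a function of $(\zeta,V)$. So, once $\ell$ is large in terms of $\delta$,
\[
\delta^{-1}\mathcal A_\delta=\sum_{i=1}^\nu\big(c_i\log|\zeta_i|-2J_i\cdot\zeta_i\big)+\int|V'|^2+O_2(\sqrt\delta).
\]
The $i$th summand has a critical point at $\zeta_i^*$, with Hessian eigenvalues $\pm c_i/|\zeta_i^*|^2$. The form $\int|V'|^2$ is uniformly positive definite. So the main term has a uniformly nondegenerate critical point of index $\nu$.

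Fix a small $\delta_0$. By the inverse function theorem, for all $\lambda\in\cG$ with $\ell$ large, $\mathcal A_{\delta_0}$ has a critical point $W_*$ of index $\nu$ with $\|W_*-W_0\|\lesssim\sqrt{\delta_0}$. Its clearance is bounded below, and the inverse of its Hessian is bounded above, by constants which depend on $\delta_0$ but not on $\lambda$.

\emph{Step 4: the geodesics.} Apply Proposition \ref{prop:energy} to $W_*$. Let $\omega$ satisfy \eqref{eq:omega} and
\begin{equation}\label{eq:regime2}
\ell/\omega\le\vartheta,\qquad\delta_0\le\delta\le\delta_0+\vartheta .
\end{equation}
Then
\[
b^{-2}\cE=\mathcal A_{\delta_0}(W)+\int|u'|^2+O_2(\vartheta+\epsilon^{1/10}),
\]
and $\mathcal A_{\delta_0}=O_3(1)$ near $W_*$. Take $\vartheta$ and $\epsilon$ small, and let $u_0$ be the mean of $u$. For each $u_0$ there is then a unique critical point near $(W_*,0)$ in the variables $(W,u-u_0)$. In these variables it is nondegenerate of index $\nu$.

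The reduced function of $u_0$ is periodic, so it has a minimum. By \eqref{eq:schur} and Proposition \ref{prop:energy}, the minimum is a closed geodesic of index exactly $\nu$.

The map $W_0$ is near $A_3$ only at times near $\sigma_\nu$. A period $T/d$ with $d\ge2$ has a multiple in $[T/4,3T/4]$. So, if $\delta_0$ was chosen small, $W$ has no such period, and Lemma \ref{lem:distinct} applies.

Finally take $R=\vartheta\sqrt{\delta_0/\epsilon}$. There are $\gtrsim\epsilon^{-3/2}$ vectors $\lambda\in\cG$ with $R/4\le\ell\le R$. For each there are $\gtrsim\epsilon^{-3/2}$ values of $\omega$ satisfying \eqref{eq:omega} and \eqref{eq:regime2}. This gives $\gtrsim\epsilon^{-3}$ distinct prime geodesics of index $\nu$.
\end{proof}

\section{Geodesics near the circle fibers}\label{sec:short}

\subsection{The index of a fiber}

The next result removes the separation hypothesis from \cite[Proposition 2]{Oli}.

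\begin{proposition}\label{prop:fiber}
Let $x$ be a critical point of $\phi=\phi_i$. The index of the fiber over $x$ in $N^i$ is the number of positive eigenvalues of $\Hess\phi(x)$, and its nullity is that of $\Hess\phi(x)$.
\end{proposition}

\begin{proof}
The fiber is a closed geodesic of length $2\pi\phi^{-1/2}$. In a parallel periodic normal frame, its second variation operator is $-d^2/dt^2-\frac1{2\phi^2}\Hess\phi$; see \cite[Section 6.1]{Oli}. Its eigenvalues are $j^2\phi-\mu/(2\phi^2)$, where $j\in\Z$ and $\mu$ is an eigenvalue of $\Hess\phi(x)$. So it suffices to prove that $\mu<2\phi^3$.

Put $t_l=1/(2|x-x^i_l|)$ and $S=\sum t_l$, and order the charges so that $t_1$ is largest. The equation $\nabla\phi(x)=0$ says that certain vectors of lengths $t_l^2$ add up to zero. Hence $t_1^2\le\sum_{l>1}t_l^2\le(S-t_1)^2$, which gives $t_1\le S/2$. The Hessian of the $l$th term of $\phi$ has largest eigenvalue $8t_l^3$. Therefore
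\[
\mu\le8\sum_lt_l^3\le8t_1^2S\le2S^3<2(1+S)^3=2\phi^3. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:short}}

For (a) we use \cite[Propositions 3 and 5]{Oli}. These say that a nondegenerate critical point of $h$ of Morse index $j$ gives, for small $\epsilon$, a closed geodesic of index $3-j$ within distance $O(\epsilon^{13/10})$ of its fiber.

Let $n_j$ be the number of critical points of Morse index $j$ in the quotient of the punctured torus by $\Z_2$. Since $h$ is harmonic, $n_0=n_3=0$. As all $m_j\le1$, the low sublevel sets in the quotient have eight components, and the high ones are connected. Hence $n_1\ge7$. On $\T$, regard the $q_j$ as minima and the $\pm p_i$ as maxima. The Euler characteristic gives $8-2n_1+2n_2-2n=0$, so $n_2\ge n+3$. This proves (a).

For (b), the superlevel sets $\{\phi_i\ge t\}$ have $k_i$ components for large $t$, and one for $t$ close to $1$. So $\phi_i$ has at least $k_i-1$ critical points whose Hessian has exactly one positive eigenvalue. By Proposition \ref{prop:fiber}, their fibers are nondegenerate closed geodesics of index one. They persist with the same index under the smooth convergence of $\epsilon^{-2}g_\epsilon$, by the implicit function theorem (compare \cite{Whi}). \qed

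\subsection{Examples}

\begin{example}
Let all $m_j=0$ and $n=16$. For generic $p_1$, \cite{Oli} gives $17$ closed geodesics of index one and $5$ of index two in $K_\epsilon$. Theorem \ref{thm:short} raises these numbers to $19$ and $7$ among the short geodesics alone. For every position of the $p_i$ and every $\nu\ge1$, Theorem \ref{thm:main} gives $\gtrsim\epsilon^{-3}$ closed geodesics of index $\nu$.
\end{example}

\begin{example}\label{ex:excluded}
Let $n=1$ and $m_2=\dots=m_8=2$, so that $k_1=2-m_1$. For every $\lambda$, the form $\partial H_\lambda$ either vanishes identically or has exactly two poles on the sphere $\Sigma_\lambda/\pm$. In the second case it has no zeros on the sphere, so every critical line passes through some $q_j$. Thus there is no equilibrium direction. Finding index one geodesics near these lines would require an analysis near the $D_2$ bubbles, which we have not carried out. Theorem \ref{thm:main}(a) still applies.
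\end{example}

\begin{thebibliography}{EFO}

\bibitem[ABK]{ABK} P. Arathoon, G. Ball and M. D. Kvalheim, \emph{The Maxwell conjecture is false}, arXiv:2607.27197.

\bibitem[BM]{BM} S. V. Bolotin and R. S. MacKay, \emph{Periodic and chaotic trajectories of the second species for the $n$-centre problem}, Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem[Bou]{Bou} J.-P. Bourguignon, \emph{Sur les g\'eod\'esiques ferm\'ees des vari\'et\'es quaternioniennes de dimension 4}, Math. Ann. 221 (1976), 153--165.

\bibitem[BY]{BY} J.-P. Bourguignon and S.-T. Yau, \emph{Sur les m\'etriques riemanniennes \`a courbure de Ricci nulle sur le quotient d'une surface K3}, C. R. Acad. Sci. Paris 277 (1973), A1175--A1177.

\bibitem[EFO]{EFO} H. Edelsbrunner, C. Fillmore and G. Oliveira, \emph{Counting equilibria of the electrostatic potential}, Proc. Lond. Math. Soc. 132 (2026), e70163.

\bibitem[Eke]{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

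\bibitem[Fos]{Fos} L. Foscolo, \emph{ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom. 112 (2019), 79--120.

\bibitem[GD]{GD} P. Gao and M. R. Douglas, \emph{Geodesics on Calabi--Yau manifolds and winding states in nonlinear sigma models}, arXiv:1301.1687.

\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969), 493--510.

\bibitem[Kna]{Kna} A. Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies}, J. Eur. Math. Soc. 4 (2002), 1--114.

\bibitem[LO]{LO} J. D. Lotay and G. Oliveira, \emph{Special Lagrangians, Lagrangian mean curvature flow and the Gibbons--Hawking ansatz}, arXiv:2002.10391.

\bibitem[Lye]{Lye} J. O. Lye, \emph{Geodesics on a K3 surface near the orbifold limit}, arXiv:2209.04814.

\bibitem[MS]{MS} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.

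\bibitem[Oli]{Oli} G. Oliveira, \emph{Electrostatics and geodesics on K3 surfaces}, arXiv:2302.08354.

\bibitem[PT]{PT} S. Picard and F. Trinca, \emph{Special Lagrangian submanifolds and circle collapse on K3}, arXiv:2606.02885.

\bibitem[SEF]{SEF} P. Schneider, J. Ehlers and E. E. Falco, \emph{Gravitational Lenses}, Springer, 1992.

\bibitem[VS]{VS} M. Vigu\'e-Poirrier and D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976), 633--644.

\bibitem[Whi]{Whi} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991), 161--200.

\end{thebibliography}

\end{document}
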